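\documentclass[epj]{svjour}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ket}[1]{| #1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Av}{\mathcal{A}}
\newcommand{\Had}{\mathrm{Had}}

\begin{document}

\title{Nearly optimal suppression of static imperfections in the
quantum phase estimation algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{We study analytically the iterative quantum phase estimation
algorithm with an arbitrary bounded static Hamiltonian that couples the
qubits to each other and to an environment. With $N$ pulses between gates,
the Pauli-random-error-correction method (PAREC) leaves a loss of success
probability of order $1/N$. We prove that one product of one-qubit
rotations, repeated at suitably tapered intervals, reduces the loss to
$\exp(-cN/\ln N)$, and that no pulse sequence can guarantee less than
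$\exp(-c'N\ln N)$. The construction also decouples $n$ qubits from any
bounded environment to accuracy $\eta$ with a number of pulses that is
nearly quadratic in $\ln(1/\eta)$ for every $n$. For nested Uhrig
decoupling the corresponding power is $2n$.}

\maketitle

\section{Introduction}

Present quantum processors often have no qubits to spare for error
correcting codes. It is therefore useful to know how accurately a small
algorithm can run when control pulses are its only protection. A natural
test case is the Iterative Quantum Phase Estimation Algorithm (IQPEA) of
Dob\v{s}\'i\v{c}ek {\it et al.}~\cite{wendin}. It reads an eigenphase bit
by bit with one ancilla, and its benchmark version needs only two qubits.

Static imperfections, such as energy shifts and residual couplings, are
especially harmful because their effects add up coherently
\cite{georgeot,frahm}. Garc\'ia-Mata and Shepelyansky \cite{gms} found
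numerically that they degrade the two-qubit IQPEA much faster than random
gate errors do. They recovered part of the loss with the
Pauli-random-error-correction (PAREC) method \cite{parec}. In their
analysis $N$ random Pauli pulses between two gates divide the effective
couplings by a factor of order $\sqrt N$, so the loss falls as $1/N$. With
noisy pulses the gain stops after a few PAREC blocks. A later study of
phase estimation with randomized compiling \cite{gu} gives insensitivity to
noise at first order.

Much faster convergence is known in dynamical decoupling. The sequence of
Uhrig \cite{uhrig,yang} preserves an observable with eigenvalues $\pm1$ to
order $K$ with $K$ pulses. Each further observable costs one more level of
nesting \cite{wang,jiang}. Thus about $K^n$ one-qubit pulses preserve a
product basis of $n$ qubits, and $K^{2n}$ decouple these qubits completely.
By the bounds of \cite{xia}, an error $\eta$ is reached at
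$K\sim\Lambda/\ln\Lambda$, where $\Lambda=\ln(1/\eta)$. Randomization squares
the error \cite{yi} but leaves these powers unchanged.

A linear number of pulses has been obtained in special situations. One
known state can be preserved by reflections about that state
\cite{dhar,mukhtar}, which are entangling gates. An isolated qubit is
refocused by the sequences of \cite{genov,dalessandro}. For an isolated
register, Chen \cite{chen} recently improved the scheme of
\cite{sardharwalla} to $O(4^n\Lambda)$ equally spaced pulses, again
entangling ones. Kim and Marvian \cite{kim} need $O(4^nK)$ Pauli pulses to
cancel the terms linear in the coupling to an environment, but the
quadratic terms remain. In their comparison, nested Uhrig decoupling is
still the shortest scheme that treats all orders in the coupling.

Here we show that $O(\Lambda\ln\Lambda)$ one-qubit pulses protect the IQPEA
against every bounded static Hamiltonian, to all orders and with any
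environment. We also show that a number of order $\Lambda/\ln\Lambda$ is
necessary. The same method lowers the power of $\Lambda$ in the general
decoupling problem (Table~\ref{tab}). To our knowledge it gives the first
complete decoupling from a general bounded environment in which this power
does not grow with $n$.

\begin{table*}[t]
\caption{Growth of the number of pulses with $\Lambda=\ln(1/\eta)$ for a
fixed number $n\ge2$ of qubits and a fixed imperfection strength. The second
entry for nested Uhrig decoupling combines $n$ levels with the echo used in
Section 5.\label{tab}}
\begin{center}
\begin{tabular}{llcc}
\hline
Task & Pulses allowed & Nested Uhrig & This work\\
\hline
IQPEA benchmark, any environment & one-qubit &
$(\Lambda/\ln\Lambda)^{n}$ & $\Lambda\ln\Lambda$\\
Any algorithm, isolated qubits & one-qubit &
$(\Lambda/\ln\Lambda)^{n}$ & $\Lambda\ln\Lambda$\\
Any algorithm, any environment & one-qubit &
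$(\Lambda/\ln\Lambda)^{2n}$ & $(\Lambda\ln\Lambda)^{n+1}$\\
Any algorithm, any environment & any &
$(\Lambda/\ln\Lambda)^{2n}$ & $(\Lambda\ln\Lambda)^{2}$\\
\hline
\end{tabular}
\end{center}
\end{table*}

The method draws on several known ideas. Repeated kicks confine the motion
to their eigenspaces, with an amplitude error of order $1/N$ at equal
spacing \cite{facchi,tran}. Smooth switching reduces adiabatic errors
\cite{lrh,an}. Our spacings, and the argument in a complex strip, are
modelled on double exponential quadrature \cite{takahasi,trefethen}. A
symmetry under shifts of the pulse index is also central in \cite{chen},
where it is applied to the phases of equally spaced pulses. The new step is
an estimate for the whole time-ordered product. It allows one layer of
kicks to separate many eigenspaces at once, where an Uhrig layer separates
two.

The plan is as follows. We recall the algorithm (Section 2). We then
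specify the imperfections and derive a limit that holds for all pulse
sequences (Section 3). Next we construct a sequence that nearly reaches
this limit, for exact and for noisy pulses (Section 4), and extend it to
other algorithms (Section 5). Section 6 collects the results and their
limitations.

\section{Outline of IQPEA}

The circuit has $n\ge2$ qubits, the first being the ancilla. The others are
in the state $\ket{\mathbf 0}=\ket{0\ldots0}$, with
\begin{equation}
U\ket{\mathbf 0}=e^{2\pi i\phi}\ket{\mathbf 0}.
\end{equation}
For $n=2$ this is the benchmark of \cite{wendin,gms}. Any other known
product eigenstate is reduced to this case by a change of the one-qubit
bases.

The bits $b=(b_1,\ldots,b_m)$ of the estimate of $\phi$ are obtained in $m$
rounds, $k=m,\ldots,1$. In round $k$ the ancilla starts in $\ket0$ and
undergoes four gates: the Hadamard gate $\Had$, the controlled-$U^{2^{k-1}}$,
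the rotation $R_z(\omega_k)=e^{-i\omega_k\sigma^z/2}$, and $\Had$ again. The
angle
\begin{equation}
\omega_k=-2\pi\,(0.0b_{k+1}\ldots b_m)
\end{equation}
is fixed by the bits already known. The ancilla is then measured, which
gives $b_k$, and is reset.

We write $P_0(b)$ for the ideal distribution of the output. If $\phi$ has
an $m$-bit expansion, that expansion is found with certainty. In general
the two nearest $m$-bit numbers have a total probability of at least
$8/\pi^2$ \cite{cleve,wendin}. Repetition with a majority vote can raise
this value at the price of more calls to $U$. We keep the number of calls
fixed throughout.

\section{Static imperfections and a limit on their correction}

As in \cite{gms}, gates and pulses are instantaneous and the time between
gates is fixed. We take this time as the unit and put one waiting period
before each gate and one before the measurement, five per round. A free
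interval of length $\tau$ acts as $e^{i\tau\,\delta H}$.

The Hamiltonian simulated in \cite{gms} is
\begin{equation}
\delta H=\delta_1\sigma_1^z+\delta_2\sigma_2^z+2J\sigma_1^x\sigma_2^x .
\end{equation}
It happens to anticommute with $\sigma_1^x\sigma_2^y$, so a spin echo with
this pulse removes it exactly (compare \cite{mo}). That echo fails once a
term $\sigma_1^z\sigma_2^z$ is added. We therefore let $\delta H$ be any
unknown Hermitian operator on the qubits and an environment, with
\begin{equation}
\|\delta H\|\le\epsilon .
\label{norm}
\end{equation}
The norm includes the Hamiltonian of the environment itself. The
environment may consist, for example, of idle neighbouring qubits. It starts
in an arbitrary state and is neither pulsed nor reset.

Let $P(b)$ be the actual distribution of the output. We define the loss as
the smallest $\eta$ for which
\begin{equation}
P(b)\ge(1-\eta)P_0(b)
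\label{loss}
\end{equation}
for all $b$, all $\phi$ and all imperfections obeying (\ref{norm}). The
success probability is then at least $(1-\eta)\,8/\pi^2$.

We first ask how small $\eta$ can be. Allow any unitary pulses on the $n$
qubits, at any times, chosen at random if desired but independently of
$\delta H$. {\it If the first round contains at most $\NN\ge2$ free
intervals and $0<\epsilon\le1$, then}
\begin{equation}
\eta\ge\frac{1}{6144\,\NN}
\left(\frac{\epsilon}{4\NN^2}\right)^{3\NN}.
\label{lower}
\end{equation}
Thus, at fixed $\epsilon$, the number $\NN$ must grow at least as
$\Lambda/\ln\Lambda$. Related bounds concern the order of cancellation
\cite{kim}, a prescribed minimal spacing \cite{kev} or equal spacing
\cite{chen}. We need arbitrary times, and use interpolation in the manner
of Tur\'an \cite{turan}.

To prove (\ref{lower}), take $\phi=0$, so that the result $1$ in the first
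round is an error. Let the environment be one qubit $E$, initially in
$\ket0$, and put
\begin{equation}
\delta H=l\nu\,\ket1\bra1_E+J\,A\otimes\sigma_E^x,\qquad
\nu=\frac{\epsilon}{2\NN}.
\label{hard}
\end{equation}
Here $l\in\{1,\ldots,\NN\}$, $A$ is one of the $4^n$ Pauli strings, and
$J\le\epsilon/2$ is chosen below.

Fix one realization of the pulses. Let $G(t)$ be the product of all gates
and pulses up to time $t\le5$, and let $\Pi$ project the ancilla on $\ket1$.
Only odd orders in $J$ flip $E$. By the Dyson series, the component of the
final state in which both the ancilla and $E$ are in $\ket1$ has norm at
least
\begin{equation}
J\|g_l\|-(\sinh 5J-5J),
\label{dyson}
\end{equation}
where
\begin{align}
g_l&=\int_0^5e^{-il\nu t}u(t)\,dt,\nonumber\\
u(t)&=\Pi\,G(5)G(t)^\dagger A\,G(t)\ket{0,\mathbf 0}.
\end{align}

The vector $u(t)$ takes constant values $u_j$ on intervals $(t_{j-1},t_j)$
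with $0=t_0<\dots<t_\NN=5$; we split intervals if there are fewer than
$\NN$. Set $z_j=e^{-i\nu t_j}$. For any polynomial
$y(z)=\sum_{l=0}^{\NN}y_lz^l$, direct integration gives
\begin{equation}
\sum_{l=1}^{\NN}il\nu\,y_l\,g_l
=\sum_{j=1}^{\NN}u_j\,[y(z_{j-1})-y(z_j)].
\label{pair}
\end{equation}
Let the interval $k$ be the longest one. Choose $y(z_j)=1$ for $j<k$ and
$y(z_j)=0$ for $j\ge k$. The right side of (\ref{pair}) is then $u_k$.

Since $5\nu<\pi$ and $t_k-t_{k-1}\ge5/\NN$, two nodes on opposite sides of
this interval are at a distance of at least $\gamma=\epsilon/\NN^2$. A
divided difference of $y$ of order $r\ge1$ on consecutive nodes vanishes if
they all lie on one side. Otherwise its recursion formula has a denominator
of modulus at least $\gamma$. By induction its modulus is at most
$(2/\gamma)^r$. In Newton's formula it multiplies a product of $r$ factors
$z-z_j$, and the moduli of the coefficients of this product sum to at most
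$2^r$. Hence $\sum_{l\ge1}|y_l|\le2(4/\gamma)^\NN$. With $l\nu\le1/2$,
Eq.~(\ref{pair}) yields
\begin{equation}
\max_l\|g_l\|\ge(\gamma/4)^\NN\,\|u_k\| .
\end{equation}

The average of $\|u_k\|^2$ over $A$ is ${\rm tr}\,\Pi/2^n=1/2$, and
$\|u_k\|\le1$. So $\|u_k\|\ge1/2$ for at least one third of the strings $A$.
For a fraction at least $1/(3\NN)$ of the pairs $(A,l)$ we thus have
$\|g_l\|\ge\kappa=(\gamma/4)^\NN/2$. Take $J=\sqrt\kappa/8$, which is less
than $\epsilon/2$ and does not depend on the pulses. Then
$\sinh5J-5J\le25J^3\le J\kappa/2$. For these pairs (\ref{dyson}) gives an
error probability of at least $\kappa^3/256$. After averaging over the
pulses, some fixed pair $(A,l)$ has an error probability of at least
$\kappa^3/(768\NN)$. This is (\ref{lower}).

\section{Accuracy improvement using tapered kicks}

We now construct the sequence. Let $Q$ be a unitary kick with $Q^q=1$ for
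some integer $q\ge4$. The accuracy is set by a real parameter $L\ge4$.
Define
\begin{equation}
h=\frac{6}{qL},\quad
M=\left\lceil\frac{\ln2L}{h}\right\rceil,\quad
f(s)=e^{-\cosh hs}.
\end{equation}
A waiting period is divided into intervals of lengths
\begin{equation}
\tau_j=\frac{f(j)}{C},\qquad C=\sum_{j=-M}^{M}f(j),\qquad |j|\le M,
\label{times}
\end{equation}
and $Q$ is applied between consecutive intervals. The number of intervals
is
\begin{equation}
N_q=2M+1\le\frac{qL}{3}\ln2L+3 .
\label{count}
\end{equation}
With an additional pulse $Q^{-M}$ at each end, the propagator of the period
is
\begin{equation}
W=\prod_{j=-M}^{M}Q^{-j}V(\tau_j)\,Q^{j},
\label{W}
\end{equation}
where $V(\tau)=e^{i\tau\,\delta H}$ and larger $j$ stand to the left. For
$\delta H=0$ we have $W=1$.

The only property of $V$ that we need is that it is an entire function
with
\begin{equation}
\|V(\lambda)-1\|\le e^{\epsilon|\lambda|}-1
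\quad\text{for all complex }\lambda .
\label{entire}
\end{equation}
Our basic estimate is the following. {\it For every such $V$ there is an
operator $D$ commuting with $Q$ such that}
\begin{equation}
\|W-D\|\le\xi(\epsilon),\qquad
\xi(\epsilon)=3\,(e^{6\epsilon}-1)\,e^{-L}.
\label{basic}
\end{equation}

The proof starts from three bounds on $f$. Note that $h\le3/8$ and $hM>1$.
First, $f$ is even and decreases on the positive axis, and
$\cosh v\le1+0.55v^2$ for $0\le v\le1$. Therefore
\begin{equation}
C\ge\frac2h\int_0^1e^{-\cosh v}dv-e^{-1}
\ge\frac{0.6}{h}-e^{-1}\ge\frac{0.46}{h}.
\label{C}
\end{equation}
Second, $\cosh hM\ge L$ and $\sinh hM\ge3.9$, so the omitted tails have the
weight
\begin{equation}
\theta=\sum_{|j|>M}\frac{f(j)}{C}
\le\frac{2\,e^{-\cosh hM}}{hC\sinh hM}\le1.2\,e^{-L}.
\label{tail}
\end{equation}
Third, let $s=x+iy$ with $|y|\le Y=qL/(2\pi)$. Then $|hy|<\pi/3$ and
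\begin{equation}
|f(s)|=e^{-\cosh hx\,\cos hy}\le e^{-1/2}\,e^{-h^2x^2/4}.
\end{equation}
The sum of a Gaussian over a grid of unit step is at most its maximum plus
its integral. In the whole strip we thus have
\begin{equation}
\sum_{j=-\infty}^{\infty}\frac{|f(j+s)|}{C}
\le\frac{e^{-1/2}(h+2\sqrt\pi)}{0.46}\le6 .
\label{strip}
\end{equation}

Now extend the product (\ref{W}) to all integers and shift the envelope:
\begin{equation}
F(s)=\prod_{j=-\infty}^{\infty}Q^{-j}\,V\big(f(j+s)/C\big)\,Q^{j}.
\end{equation}
By (\ref{entire}) this product converges locally uniformly for
$|hy|<\pi/2$, so $F$ is analytic there. We use the inequality
$\|\prod(1+X_j)-1\|\le\prod(1+\|X_j\|)-1$. Together with (\ref{strip}) it
gives
\begin{equation}
\|F(s)-1\|\le e^{6\epsilon}-1,\qquad |y|\le Y.
\label{Fbound}
\end{equation}
Renaming $j+1$ as $j$ in the product shows that
\begin{equation}
F(s+1)=Q\,F(s)\,Q^{-1}.
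\label{shift}
\end{equation}
Hence $F$ has period $q$ and can be expanded as
\begin{equation}
F(s)=1+\sum_{k=-\infty}^{\infty}F_k\,e^{2\pi iks/q}.
\end{equation}
By (\ref{shift}) the mean value $D=1+F_0$ commutes with $Q$. In the integral
for $F_k$ we move the contour to $y=-Y$ if $k>0$ and to $y=Y$ if $k<0$. Then
(\ref{Fbound}) gives $\|F_k\|\le(e^{6\epsilon}-1)e^{-|k|L}$, and
\begin{equation}
\|F(0)-D\|\le2.1\,(e^{6\epsilon}-1)\,e^{-L}.
\label{modes}
\end{equation}
Finally, $F(0)$ is $W$ multiplied on its two sides by the tails, and
$\|W\|\le e^\epsilon$. Therefore
\begin{equation}
\|F(0)-W\|\le e^{\epsilon}(e^{\epsilon\theta}-1)
\le\theta\epsilon\,e^{3\epsilon}\le\frac\theta6\,(e^{6\epsilon}-1).
\label{cut}
\end{equation}
Equations (\ref{tail}), (\ref{modes}) and (\ref{cut}) prove (\ref{basic}).

The estimate suppresses transitions between the eigenspaces of $Q$, but it
leaves their relative phases free. For the IQPEA this is enough. Before the
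controlled gate the state of the qubits is known, and after it the basis in
which they will be measured is known. For the five periods of a round we
accordingly choose the ancilla basis $B\ket0$, $B\ket1$ with
\begin{equation}
B=1,\quad\Had,\quad R_z(\omega_k)^\dagger\Had,\quad\Had,\quad1 ,
\end{equation}
in this order. The kick is the product of one-qubit rotations
\begin{equation}
Q=B\sigma^zB^\dagger\otimes
\begin{pmatrix}1&0\\0&\zeta\end{pmatrix}^{\otimes(n-1)},
\quad\zeta=e^{i\pi/n},
\label{kick}
\end{equation}
and $q=2n$. On $B\ket a\otimes\ket x$ it has the eigenvalue
$\zeta^{na+|x|}$, where $|x|\le n-1$ is the number of ones in $x$. So on the
qubits each of the two states $\ket{\psi_a}=B\ket a\otimes\ket{\mathbf0}$
spans an eigenspace by itself. For $\Pi_a=\ket{\psi_a}\bra{\psi_a}$,
Eq.~(\ref{basic}) bounds the leakage amplitude:
\begin{equation}
\|(1-\Pi_a)\,W\,\Pi_a\|\le\xi(\epsilon).
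\label{leak}
\end{equation}

As in \cite{yi}, we also randomize the two end pulses. In each period we
draw $r$ uniformly from $\{0,\ldots,q-1\}$ and apply $Q^{-r}WQ^r$. Write
$W=\sum_{c=0}^{q-1}W_c$ with $QW_cQ^{-1}=\zeta^cW_c$. The average over $r$ is
the channel $\rho\mapsto\sum_cW_c\rho W_c^\dagger$. Keeping only $c=0$ in
every period can only decrease $P(b)$. The operator $W_0$ commutes with $Q$
and acts as
\begin{equation}
W_0\ket{\psi_a}\ket e=\ket{\psi_a}\,E_a\ket e,\qquad
E_a=\bra{\psi_a}W\ket{\psi_a},
\end{equation}
where $\ket e$ is a state of the environment, purified if necessary. Since
$W$ is unitary, (\ref{leak}) shows that $E_a$ multiplies the squared norm of
any vector by at least $1-\xi^2$.

In the first two periods only $\ket{\psi_0}$ is occupied. The controlled
gate then acts exactly as in the ideal circuit. In the last three periods
the gates carry the component $\ket{\psi_a}$ to the result $a$, without
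mixing the two components. Each result of a round therefore has its ideal
amplitude, accompanied by five operators of the type $E_a$, and the other
qubits remain in $\ket{\mathbf0}$. Multiplying over the rounds gives our
main result. {\it For every $n\ge2$, every $\epsilon$ and every environment,
the sequence (\ref{times}), (\ref{kick}) has the loss}
\begin{equation}
\eta\le5m\,\xi(\epsilon)^2=45\,m\,(e^{6\epsilon}-1)^2\,e^{-2L}.
\label{main}
\end{equation}

A prescribed loss $\eta$ is thus reached with
\begin{equation}
N\le\frac{2n}{3}L\ln2L+3,\quad
L=\max\Big\{4,\;6\epsilon+\tfrac12\ln\frac{45m}{\eta}\Big\},
\end{equation}
where $N$ is the number of intervals per period. At fixed $n$, $m$ and
$\epsilon$ the loss falls as $\exp(-cN/\ln N)$. By (\ref{lower}) the number
of pulses is optimal up to a factor of order $\ln^2\Lambda$. As an example,
take $n=2$, $m=10$, $\epsilon=0.1$ and $L=10$. Then $N=41$, and (\ref{main})
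guarantees $\eta<7\times10^{-7}$.

We now let the kicks be noisy, as in the second part of the PAREC study in
\cite{gms}. Every rotation angle $\vartheta$, with $|\vartheta|\le\pi$, is
replaced by $\vartheta(1+\Delta)$. The $\Delta$ are independent and uniform
in $[-\epsilon_1/2,\epsilon_1/2]$, with $\epsilon_1\le1$. The gates of the
algorithm are kept exact, in order to isolate the price of the correction.
On average a noisy rotation is the exact one followed by a fault, namely the
Pauli operator along its axis, with probability
\begin{equation}
\langle\sin^2(\vartheta\Delta/2)\rangle\le p=\pi^2\epsilon_1^2/48 .
\end{equation}
The end pulses contain $10nm$ rotations in all. The channel of each is
$1-p$ times the exact one plus a completely positive map. They thus add at
most $10nmp$ to the loss.

Faults in the inner kicks are much less harmful, because they commute with
$Q$. Let $W'$ be the part of the product (\ref{W}) formed by a run of
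consecutive intervals, and set $\tau_j=0$ outside the run. Conjugation by
$Q$ shifts the $\tau_j$ by one place. This sequence has a single maximum, so
\begin{equation}
\|Q^{-1}W'Q-W'\|\le\epsilon\sum_j|\tau_j-\tau_{j-1}|
\le\frac{2\epsilon}{eC}\le1.6\,\epsilon h .
\end{equation}
Distinct eigenvalues of $Q$ are at least $2\sin(\pi/q)\ge4/q$ apart.
Therefore
\begin{equation}
\|(1-\Pi_a)\,W'\,\Pi_a\|\le\frac q4\cdot1.6\,\epsilon h=\frac{2.4\,\epsilon}{L}.
\end{equation}
Leakage amplitudes are subadditive under products of unitaries. If $k\ge1$
faults occur, they cut the period into at most $k+1\le2k$ runs, and the
leakage amplitude is at most $4.8\,k\epsilon/L$. If none occurs, (\ref{leak})
applies. The faults are independent of each other and of $r$, and
$\langle k^2\rangle\le\mu+\mu^2$ with $\mu=nNp$. We repeat the derivation of
(\ref{main}) for each pattern of faults and average. This gives
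\begin{equation}
\eta\le10nmp+5m\Big[\xi(\epsilon)^2
+\frac{24\,\epsilon^2}{L^2}\,(\mu+\mu^2)\Big].
\label{noisy}
\end{equation}

For fixed $n$ and $\epsilon\le1$, choose $L=6+\ln(1/\epsilon_1)$. Then
$\xi\le3\epsilon\epsilon_1$ and $\mu=O(\epsilon_1^2L\ln L)$, so that
$\eta=O(m\epsilon_1^2)$. This is the order of the loss that the same noise
causes in the gates of the bare algorithm. With these pulses, static
imperfections are therefore no more harmful than random errors. For
comparison, balancing the PAREC estimates $m\epsilon^2/N$ and
$mN\epsilon_1^2$ gives a loss of order $m\epsilon\epsilon_1$.

\section{Extension to arbitrary algorithms}

If the eigenstate is unknown, or if another algorithm is run, a waiting
period must act trivially on all states of the qubits. Put $d=2^n$, $q=d$
and
\begin{equation}
Q_1=\bigotimes_{j=1}^n
\begin{pmatrix}1&0\\0&e^{2\pi i/2^j}\end{pmatrix}
=\sum_{x=0}^{d-1}e^{2\pi ix/d}\,\ket x\bra x .
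\end{equation}
This kick is again a product of one-qubit rotations, and its spectrum is
nondegenerate. For any kick $Q$ let
\begin{equation}
\Av_Q(X)=\frac1q\sum_{r=0}^{q-1}Q^{-r}XQ^r .
\end{equation}
This map is a projection of norm one onto the operators commuting with $Q$.
In particular $\Av_{Q_1}$ keeps the part that is diagonal in $x$. Equation
(\ref{basic}) implies $\|W-\Av_Q(W)\|\le2\xi(\epsilon)$. We shall also use
the inequality $\xi(a)+\xi(b)\le\xi(a+b)$ for $a,b\ge0$.

Suppose first that the qubits are isolated. Divide the period into $d$ equal
parts and use the sequence with the kick $Q_1$ in each of them. Its
propagator $W$ is within $2\xi(\epsilon/d)$ of the diagonal matrix
$D=\Av_{Q_1}(W)$, and $\|D\|\le1$. Conjugate the $d$ parts by the $d$ strings
$X$ made of $1$ and $\sigma^x$. This echo brings every diagonal entry once to
every position, so $\prod_XXDX=(\det D)\,1$. Replacing one factor at a time,
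we find
\begin{equation}
\Big\|\prod_XXWX-(\det D)\,1\Big\|
\le2d\,\xi(\epsilon/d)\le2\xi(\epsilon).
\label{isolated}
\end{equation}
{\it Thus $dN_d=O(4^nL\ln L)$ intervals and one-qubit pulses refocus any
static Hamiltonian of $n$ isolated qubits to within $2\xi(\epsilon)$.} With
entangling pulses the scheme of \cite{chen} is shorter by the factor $\ln L$.

With an environment, the diagonal entries are operators that need not
commute, and the echo fails. We can nest the sequence instead. For kicks
$Q_1,Q_2,\ldots$ define $V_0(\lambda)=e^{i\lambda\,\delta H}$ and
\begin{equation}
V_k(\lambda)=\prod_jQ_k^{-j}\,V_{k-1}(\lambda\tau_j)\,Q_k^{j}.
\end{equation}
Each level uses the lengths (\ref{times}) for its own $q$, with a common
$L$. Since $\sum_j\tau_j=1$, every $V_k$ is entire and obeys (\ref{entire}).
It is unitary for real $\lambda$. Let $\Av_k=\Av_{Q_k}\cdots\Av_{Q_1}$, and
assume that conjugation by $Q_k$ commutes with the map $\Av_{k-1}$. Then
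$\Av_k$ projects onto the algebra of operators commuting with
$Q_1,\ldots,Q_k$. We claim that, for $0\le\lambda\le1$,
\begin{equation}
\|V_k(\lambda)-\Av_k(V_k(\lambda))\|\le(2^{k+1}-2)\,\xi(\lambda\epsilon).
\label{nested}
\end{equation}

For $k=1$ this follows from (\ref{basic}). For $k>1$, replace every factor
$V_{k-1}(\lambda\tau_j)$ by its image under $\Av_{k-1}$, which has norm at
most one. By induction the product changes by at most
\begin{equation}
(2^k-2)\sum_j\xi(\lambda\tau_j\epsilon)\le(2^k-2)\,\xi(\lambda\epsilon).
\label{step}
\end{equation}
The new product lies in the range of $\Av_{k-1}$. So the distance from
$V_k(\lambda)$ to its image under $\Av_{k-1}$ is at most twice the right side
of (\ref{step}). Next apply (\ref{basic}) to the function
$\tau\mapsto V_{k-1}(\lambda\tau)$. It shows that $V_k(\lambda)$ is within
$2\xi(\lambda\epsilon)$ of its image under $\Av_{Q_k}$. The two distances add
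up to (\ref{nested}).

Two choices of the outer kicks are useful. The first is the cyclic shift
$Q_2\ket x=\ket{x+1\bmod d}$, with $q=d$. For two qubits it consists of a
controlled-NOT and a $\sigma^x$. Conjugation by $Q_2$ commutes with taking the
diagonal part, and an operator commuting with both $Q_1$ and $Q_2$ acts only
on the environment. {\it Hence, for every $n$ and every $\delta H$ obeying
(\ref{norm}), there is an operator $E$ on the environment such that}
\begin{equation}
\|V_2(1)-1\otimes E\|\le18\,(e^{6\epsilon}-1)\,e^{-L},
\label{full}
\end{equation}
{\it and the sequence has $N_d^2=O(4^nL^2\ln^2L)$ intervals.} Only $N_d+1$ of
its pulses are entangling.

The second choice is $Q_{j+1}=\sigma_j^x$ for $j=1,\ldots,n$, with $q=4$.
These kicks commute with each other and permute the basis states, so the
assumption above holds again. An operator commuting with $Q_1$ and with all
$\sigma_j^x$ acts only on the environment. By (\ref{nested}), one-qubit
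pulses alone give complete decoupling with an error below
$2^{n+2}\xi(\epsilon)$, using $N_dN_4^n$ intervals.

In all three cases the approximating operator has norm at most one and is
close to a unitary. Replacing it by the unitary factor of its polar
decomposition at most doubles the error, provided that the error is below
one. The errors of successive waiting periods then simply add, for any
algorithm. Taking $L=\Lambda+O(1)$ gives the last three rows of
Table~\ref{tab}.

\section{Summary}

We have determined, up to logarithmic factors, how many pulses are needed to
protect the IQPEA from static imperfections. Tapered one-qubit kicks replace
the $1/N$ law of PAREC by $\exp(-cN/\ln N)$, for any bounded Hamiltonian and
any environment. No sequence can guarantee a loss below $\exp(-c'N\ln N)$.
With noisy kicks the loss is reduced to the order set by the noise itself.
For general algorithms, the power of $\ln(1/\eta)$ in the number of pulses
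drops from $2n$ to $n+1$ with one-qubit pulses, and to $2$ when a cyclic
shift is also allowed.

The results have several limitations. The lower bound uses one uncontrolled
qubit, so it does not settle the case of a strictly isolated register. The
gain over nested Uhrig sequences is asymptotic. For two qubits and moderate
accuracy those sequences can be shorter, since they cancel low orders
exactly and ours do not. Finally, the pulses are instantaneous, as in
\cite{gms}, and the shortest interval in (\ref{times}) is of order
$he^{-L}$. For the IQPEA this is roughly $\sqrt\eta$. It is longer than the
spacing of order $\eta$ needed by PAREC, but much shorter than the spacing in
Uhrig sequences. Whether the same pulse counts can be reached with intervals
no shorter than an inverse power of $N$ remains open.

\end{document}
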